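\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gdim}{G-dim}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\res}{res}
\newcommand{\X}{\mathcal X}
\newcommand{\pR}{{}^{\perp}R}

\title{The Araya--Celikbas theorem without transposes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Araya and Celikbas proved that a module $M$ of finite reducing Gorenstein dimension satisfies $\Gdim M=\sup\{i:\Ext^i_R(M,R)\ne0\}$. We give a short elementary proof. It keeps only one inclusion from the reducing sequence, and obtains a complete resolution from the minimality of a resolving class. It needs neither Auslander transposes nor higher torsionfreeness, and it also applies to arbitrary modules over arbitrary rings.
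\end{abstract}

\maketitle

\section{Introduction}

Unless stated otherwise, $R$ is a left and right noetherian ring and modules are finitely generated. We write $\Omega^nX$ for an $n$th syzygy of $X$ in any projective resolution, with $\Omega^0X=X$. It is unique up to projective summands.

Put $X^*=\Hom_R(X,R)$. A module $X$ is \emph{totally reflexive} if the natural map $X\to X^{**}$ is bijective and $\Ext^i(X,R)=0=\Ext^i(X^*,R)$ for all $i>0$. The \emph{Gorenstein dimension} $\Gdim X$ is the least length of a resolution of $X$ by totally reflexive modules. We set $\Gdim 0=\sup\emptyset=-\infty$.

A module $M$ has \emph{finite reducing Gorenstein dimension} if, for some $r\ge0$, there are exact sequences
\begin{equation}\label{red}
0\to K_{i-1}^{\oplus a_i}\to K_i\to(\Omega^{n_i}K_{i-1})^{\oplus b_i}\to0
\qquad(1\le i\le r)
\end{equation}
with $a_i,b_i\ge1$, $n_i\ge0$, $K_0=M$ and $\Gdim K_r<\infty$.

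\begin{theorem}[Araya--Celikbas, Araya--Takahashi]\label{main}
If $M$ has finite reducing Gorenstein dimension, then
\begin{equation}\label{formula}
\Gdim M=\sup\{i:\Ext^i_R(M,R)\ne0\}.
\end{equation}
\end{theorem}

For $R$ commutative and local and all $n_i\ge1$, this is the main theorem of \cite{AC}. (In the arXiv statement of \cite[Theorem 1.3]{AC}, ``$=0$'' is a misprint for ``$\ne0$''.) The form above is \cite[Corollary 2.9]{AT}.

\subsection*{Previous proofs}
I know of three.

Araya and Celikbas \cite{AC} build a complete resolution one step at a time. To continue the construction, they must show that each new cosyzygy again has finite reducing Gorenstein dimension. This requires lifting the whole system \eqref{red} through $\Omega$, which takes most of their Section~5.

Araya and Takahashi \cite{AT} induct on $r$. They splice sums of syzygies of the first sequence in \eqref{red} into arbitrarily long exact sequences. They then apply a characterization of $(m,n)$-torsionfree modules, which they prove using the Auslander transpose.

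The simplest of the three is due to Araya, Hiramatsu and Takahashi \cite[Theorem 5.8]{AHT}, who work over commutative rings. They also induct on $r$. Inside each step, a second induction shows that a fixed syzygy of $M$ is $m$-torsionfree for every $m$. This uses the description of total reflexivity by transposes and two further quoted results: the six-term exact sequence of duals and transposes \cite[Lemma 3.9]{AB}, and the effect of $\Omega$ on $(m,n)$-torsionfree modules.

\subsection*{What is new}
A class of modules is \emph{resolving} if it contains the projective modules and is closed under direct summands, extensions and syzygies. Let $\res M$ be the smallest resolving class containing $M$. We prove the following more general statement.

\begin{theorem}\label{embed}
If $M$ is a submodule of a module $K$ with $\Gdim K<\infty$ and $K/M\in\res M$, then \eqref{formula} holds.
\end{theorem}

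\begin{proof}[Deduction of Theorem \ref{main}]
By \eqref{red}, all the $K_i$ lie in $\res M$. Embed $K_{i-1}$ in $K_i$ as the first summand of $K_{i-1}^{\oplus a_i}$. Then $K_i/K_{i-1}$ is an extension of $(\Omega^{n_i}K_{i-1})^{\oplus b_i}$ by $K_{i-1}^{\oplus(a_i-1)}$, so it lies in $\res M$. Hence so does $K_r/M$. Take $K=K_r$.
\end{proof}

The integers $r,a_i,b_i,n_i$ play no further part in the proof. Compared with \cite{AHT}, we drop the transpose, the notion of $m$-torsionfreeness and the two quoted results about them. One appeal to minimality replaces the two nested inductions. Because the proof uses less, it also works without any finiteness assumptions (Section~\ref{general}).

The idea of building a complete resolution stepwise comes from \cite{AC}. Observation $(*)$ below and its use for direct summands are from Celikbas, Dey, Kobayashi and Matsui \cite[3.7--3.10]{CDKM}. They show that, for suitable resolving classes $\X$, every member of $\X$ is a syzygy of a member of $\X$, provided that \emph{all} members have finite reducing Gorenstein dimension. The new point here is that, when $\Ext^{>0}_R(\X,R)=0$, it suffices to check the \emph{generators} of $\X$. No reducing sequence has to be constructed for any other module. The extension step in Lemma~\ref{lem} is the familiar horseshoe argument, as in \cite[Proposition 5.1]{AR}. All these steps are proved below.

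\section{Standard facts}

Besides elementary homological algebra, the proof uses two textbook facts, both also used in \cite{AC}. See \cite{AB,AM}, or \cite[Theorems 4.1.4 and 1.2.7]{Chr} for commutative rings.

\begin{enumerate}
\item[(A)] A module is totally reflexive if and only if it is a module of cycles in a \emph{complete resolution}, that is, an exact complex $T$ of projective modules with $T^*$ exact. In particular, a totally reflexive module embeds in a projective module with totally reflexive quotient.
\item[(B)] If $\Gdim X<\infty$, then $\Omega^sX$ is totally reflexive for all large $s$, and $\Gdim X=\sup\{i:\Ext^i_R(X,R)\neq0\}$.
\end{enumerate}

Let $\pR$ be the class of modules $X$ with $\Ext^i_R(X,R)=0$ for all $i>0$. It is resolving, by the long exact sequence of $\Ext$. Membership in a resolving class is unaffected by projective summands, so the choice of syzygies never matters.

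\section{The proof}\label{proof}

For a resolving class $\X$, let $\Omega\X$ be the class of first syzygies of members of $\X$. Thus $X\in\Omega\X$ means that $X$ embeds in a projective module $P$ with $P/X\in\X$. Observe that
\begin{equation}\tag{$*$}
A\subseteq X,\quad X\in\Omega\X,\quad X/A\in\X
\quad\Longrightarrow\quad A\in\Omega\X,
\end{equation}
because $P/A$ is an extension of $P/X$ by $X/A$.

\begin{lemma}\label{lem}
If $\X\subseteq\pR$ is resolving, then $\Omega\X$ is resolving.
\end{lemma}

\begin{proof}
The class $\Omega\X$ contains the projectives. Since $\Omega\X\subseteq\X$, it is closed under syzygies and, by $(*)$, under direct summands.

Let $0\to A\to X\to B\to0$ be exact, where $A\subseteq P$ and $B\subseteq Q$ with $P,Q$ projective and $P/A,\,Q/B\in\X$. As $B\in\pR$, we have $\Ext^1_R(B,P)=0$, so the inclusion $A\to P$ extends to $X$. Together with $X\to B\subseteq Q$, this gives a commutative diagram
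\[
\begin{CD}
0@>>>A@>>>X@>>>B@>>>0\\
@. @VVV @VVV @VVV @.\\
0@>>>P@>>>P\oplus Q@>>>Q@>>>0.
\end{CD}
\]
By the snake lemma, the middle map is injective and its cokernel is an extension of $Q/B$ by $P/A$. Thus $X\in\Omega\X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{embed}]
By (B), it suffices to assume $\Ext_R^i(M,R)=0$ for $i\gg0$ and to show that some syzygy of $M$ is totally reflexive. For large $s$, the horseshoe lemma and (B) give an exact sequence
\[
0\to N\to G\to\Omega^s(K/M)\to0
\]
with $N=\Omega^sM\in\pR$ and $G=\Omega^sK$ totally reflexive.

Let $\X$ be the smallest resolving class containing $N$ and all totally reflexive modules. Then $\X\subseteq\pR$. The class $\{Y:\Omega^sY\in\X\}$ is resolving (use the horseshoe lemma for extensions) and contains $M$. It therefore contains $K/M$, which means that $G/N\in\X$.

By (A), the class $\Omega\X$ contains all totally reflexive modules. By $(*)$ applied to $N\subseteq G$, it contains $N$. By Lemma \ref{lem}, it is resolving. The minimality of $\X$ now gives
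\[
\Omega\X=\X .
\]

Starting from $N_0=N$, we can therefore choose exact sequences
\[
0\to N_j\to P^j\to N_{j+1}\to0\qquad(j\ge0)
\]
with $P^j$ projective and $N_{j+1}\in\X$. Splice them with a projective resolution of $N$. The result is an exact complex of projectives whose cycle modules all lie in $\pR$, so its dual is exact. By (A), $N$ is totally reflexive.
\end{proof}

\section{Two complements}

The proof of Theorem \ref{main} is complete, and does not depend on this section.

\subsection{Arbitrary rings and modules}\label{general}
Let $R$ be any ring, and allow all modules, both in \eqref{red} and in resolving classes. Write $\Gpd$ for Gorenstein projective dimension.

\begin{theorem}
If $M\subseteq K$ with $\Gpd K<\infty$ and $K/M\in\res M$, then
\[
\Gpd M=\sup\{i:\Ext^i_R(M,Q)\ne0\text{ for some projective }Q\}.
\]
In particular, this holds if there are sequences \eqref{red} with $K_0=M$ and $\Gpd K_r<\infty$.
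\end{theorem}

\begin{proof}
In Section \ref{proof}, replace ``totally reflexive'' by ``Gorenstein projective''. Test vanishing of $\Ext$ and exactness of duals against all projective modules in place of $R$. Then (A) is the definition of a Gorenstein projective module, and (B) is \cite[Theorem 2.20]{Holm}. If the displayed supremum is less than $\infty$, choose $s\ge0$ at least as large as it and as $\Gpd K$. The rest of the argument, and the deduction from \eqref{red}, are unchanged.
\end{proof}

\subsection{A variant using complexes}
For commutative noetherian $R$, a reader who grants Foxby's criterion has a second short route to Theorem \ref{main}. It is less elementary and closer in spirit to \cite{AHT}, but it needs neither passage to a high syzygy nor an inner induction.

Let $I$ be an injective resolution of $R$, and let $C(X)$ be the mapping cone of the biduality map $X\to\Hom_R(\Hom_R(X,I),I)$. Then $C$ is an exact functor from modules to cochain complexes. The criterion \cite[Theorem 2.2.3]{Chr} says that $\Gdim X<\infty$ if and only if $\Ext^i_R(X,R)=0$ for $i\gg0$ and $C(X)$ is acyclic. Put
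\[
t(X)=\inf\{i:H^iC(X)\ne0\}.
\]
Since $C$ sends projectives to acyclic complexes, $t(\Omega X)=t(X)+1$.

If \eqref{formula} fails, then by (B) we have $\Gdim M=\infty$ and $\Ext^i_R(M,R)=0$ for $i\gg0$. So $C(M)$ is not acyclic. Its cohomology is bounded below, because $\Hom_R(M,I)$ has bounded cohomology and $I$ is a bounded below complex of injectives. Thus $t=t(M)$ is an integer.

Suppose $t(K_{i-1})=t$, and apply $C$ to \eqref{red}. The outer terms have no cohomology below degree $t$. Hence neither does $C(K_i)$, and $H^tC(K_{i-1})^{\oplus a_i}$ embeds in $H^tC(K_i)$. So $t(K_i)=t$. It follows that $t(K_r)=t$, whereas $C(K_r)$ is acyclic. This contradiction proves \eqref{formula}.

\end{document}
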